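\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,tikz,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Proj}{Proj}

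\title[Structure constants for Macdonald polynomials]{Structure constants for Macdonald polynomials:\\ positivity up to a saturation factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the asymptotics of the structure constants of Macdonald polynomials in $N$ variables along every face of the Horn cone. The constants are written as the partition function of a quiver, and the limit is the partition function of a smaller quiver attached to the face. Three positivity statements follow for triples with a non-zero Littlewood--Richardson coefficient. For all $-1<q,t<1$, the structure constant is positive once the triple is stretched by a large enough factor, which does not depend on the triple. Positivity in $N-1$ variables implies positivity in $N$ variables with finitely many exceptions, up to shifts. Near the Hall--Littlewood and $q$-Whittaker axes there are no exceptions.
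\end{abstract}

\maketitle

\section{Introduction}

\emph{Macdonald polynomials} $P_\lambda(x;q,t)$ form a two-parameter family containing the \emph{Schur polynomials} ($q=t$), the \emph{Hall--Littlewood polynomials} ($q=0$) and, as a limit, the \emph{Jack polynomials}. Their structure constants are defined by
\begin{equation}\label{eq:product}
P_\lambda(x;q,t)\,P_\mu(x;q,t)=\sum_\nu f^{\nu}_{\lambda,\mu}(q,t)\,P_\nu(x;q,t).
\end{equation}
At $q=t$ they are the Littlewood--Richardson coefficients $c^\nu_{\lambda,\mu}$. At $q=0$ they are essentially the Hall polynomials, which Zinn-Justin computed with honeycombs \cite{ZJ}. Gunna, Wheeler and Zinn-Justin \cite{GWZ} deformed this case by a spin parameter and obtained a puzzle formula whose weights carry signs. For the deformation by $q$, the sign is the main open question. It is conjectured that $f^\nu_{\lambda,\mu}(q,t)\geq0$ for $0<q,t<1$; see \cite[Conjecture 2.1]{GM} and \cite[Section 1.2]{Mat}. The version for Jack polynomials goes back, in a stronger form, to Stanley \cite[Conjecture 8.3]{Sta}.

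In this paper we fix the number of variables $N$ and determine how $f^\nu_{\lambda,\mu}/c^\nu_{\lambda,\mu}$ behaves as the partitions grow in any direction in which $c^\nu_{\lambda,\mu}$ stays positive. Repeated parts and equalities among Horn's inequalities are both allowed. One consequence is that, for all $-1<q,t<1$ and all partitions with at most $N$ parts,
\[
c^{\nu}_{\lambda,\mu}>0\quad\Longrightarrow\quad f^{L\nu}_{L\lambda,L\mu}(q,t)>0\quad\text{for every integer } L\geq L_0(N,q,t).
\]
We also show that positivity passes from $N-1$ to $N$ variables with finitely many exceptions, and that it survives small changes of $(q,t)$, uniformly in the partitions.

We do not prove the conjecture itself. Our positivity results concern triples with $c^\nu_{\lambda,\mu}>0$, the constants depend on $N$, and the estimates are not uniform in the Jack limit $q,t\to1$.

\subsection{Positivity and Littlewood--Richardson coefficients}
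Yip \cite{Yip} gave a signed formula for $f^\nu_{\lambda,\mu}$ in terms of alcove walks. Cases in which non-negativity has been obtained include the following:
\begin{itemize}
\item \emph{One factor is a row or a column}: the Pieri rules \cite[VI.6]{Mac}.
\item \emph{Hall--Littlewood polynomials}: \cite{Ram,Sch}.
\item \emph{Zonal polynomials}: \cite[VII]{Mac}.
\item \emph{Triples with $c^\nu_{\lambda,\mu}=1$}: special cases in \cite{MW}, and a general product formula announced by Safonkin and, independently, by Mickler; see \cite{Saf}.
\end{itemize}

The closest asymptotic results are the plane wave limits of $P_\lambda$ deep in the Weyl chamber, due to Ruijsenaars \cite{Rui} and van Diejen \cite{vD}. Our method draws on three other sources. Derksen and Weyman \cite{DW1,DW2} realised $c^\nu_{\lambda,\mu}$ by semi-invariants of a quiver with three arms, and described the faces of the Horn cone by stable decompositions. Awata, Odake and Shiraishi \cite{AOS} wrote $P_\lambda$ as an iterated integral, which supplies one arm. Paradan \cite{Par} and Pelletier \cite{Pel} computed stable limits of classical multiplicities from the stabiliser and the slice at a closed orbit.

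The picture below shows the argument for $N=3$ and the face $\nu=\lambda+\mu$.
\begin{equation}\label{eq:picture}
\begin{tikzpicture}[baseline=(current bounding box.center),>=stealth,
v/.style={circle,draw,inner sep=2pt,font=\small}]
\node[v] (c) at (0,0) {$3$};
\foreach \h/\n/\l in {0.9/a/\lambda,0/b/\mu,-0.9/d/\nu}{
\node[v] (\n2) at (1.4,\h) {$2$};
\node[v] (\n1) at (2.8,\h) {$1$};
\node at (3.5,\h) {$\l$};
\draw[->] (c)--(\n2); \draw[->] (\n2)--(\n1);}
\node at (5,0) {$\rightsquigarrow$};
\node[v] (x) at (6.5,-0.6) {$1$};
\node[v] (y) at (7.5,0.8) {$1$};
\node[v] (z) at (8.5,-0.6) {$1$};
\draw[->] (x)--(y); \draw[->] (y)--(z); \draw[->] (x)--(z);
\end{tikzpicture}
\end{equation}
Up to a positive factor, $f^\nu_{\lambda,\mu}$ is the partition function of the quiver on the left of \eqref{eq:picture}. Along a face, a general representation of this quiver degenerates to a sum of stable summands. These summands are the vertices of the quiver on the right, whose partition function gives the limit.

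\subsection{Layout of the paper}
Section \ref{sec:prelim} collects what we need about Macdonald polynomials and hives, defines the partition function of a quiver, and relates it to \eqref{eq:product}. In Section \ref{sec:main} we define the \emph{local quiver} of a face and state the main theorems, with examples. Section \ref{sec:limit} proves the limit theorem and Section \ref{sec:positivity} proves the positivity theorems. An estimate for the number of hives is proved in Appendix \ref{app:hives}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Macdonald polynomials}
Throughout, $|q|,|t|<1$. The parameters are real whenever signs are discussed. We write $(a;q)_k=\prod_{i=0}^{k-1}(1-aq^i)$ and $(a)_\infty=(a;q)_\infty$, and we set
\[
u=\frac{(t)_\infty}{(q)_\infty}.
\]
A \emph{signature} of length $n$ is a weakly decreasing vector $\kappa\in\ZZ^n$. We put $\kappa_{ij}=\kappa_i-\kappa_j$ and $\kappa^*=(-\kappa_n,\dots,-\kappa_1)$. The rule $P_{\kappa+(1^n)}=x_1\cdots x_nP_\kappa$ extends Macdonald polynomials to signatures, and $P_\kappa(x^{-1})=P_{\kappa^*}(x)$. Define
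\[
D_n(x)=\frac{u^{-n}}{n!}\prod_{i\neq j}\frac{(x_i/x_j)_\infty}{(tx_i/x_j)_\infty},
\qquad
\Pi(x,y)=\prod_{i,j}\frac{(tx_iy_j)_\infty}{(x_iy_j)_\infty}.
\]
Writing $\CT$ for the constant term, the Cauchy identity and the orthogonality relations \cite[VI.4, VI.9]{Mac} read
\begin{gather}
\Pi(x,y)=\sum_{\kappa\text{ partition}}b_\kappa\,P_\kappa(x)P_\kappa(y),\label{eq:cauchy}\\
\CT\big[P_\kappa(x)P_\rho(x^{-1})D_n(x)\big]=\mathbf{1}_{\kappa=\rho}\;u^{-n}\prod_{i<j}
\frac{(q^{\kappa_{ij}}t^{j-i})_\infty\,(q^{\kappa_{ij}+1}t^{j-i})_\infty}
{(q^{\kappa_{ij}}t^{j-i+1})_\infty\,(q^{\kappa_{ij}+1}t^{j-i-1})_\infty}.\label{eq:orth}
\end{gather}
Here $b_\kappa=h_\kappa/h'_\kappa$, where $h_\kappa=\prod(1-q^{a}t^{l+1})$ and $h'_\kappa=\prod(1-q^{a+1}t^{l})$ are products over the boxes of $\kappa$, with arm $a$ and leg $l$. For a partition $\kappa$ with at most $n$ parts, \eqref{eq:orth} can be rewritten as
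\begin{equation}\label{eq:K}
b_\kappa\CT\big[P_\kappa(x)P_\kappa(x^{-1})D_n(x)\big]=K_n(\kappa):=\prod_{i=1}^n\frac{(q^{\kappa_i+1}t^{n-i})_\infty}{(q^{\kappa_i}t^{n-i+1})_\infty}.
\end{equation}
We abbreviate $K_n=K_n(0)$, so that $K_1=u^{-1}$. The numbers $u$, $b_\kappa$ and $K_n(\kappa)$ are positive for real $q,t$.

\subsection{Hives and the Horn cone}
Fix $N\geq2$. A \emph{triple} is a vector $\tau=(\lambda,\mu,\nu)\in\ZZ^{3N}$ made of three signatures of length $N$. We write $f(\tau)=f^\nu_{\lambda,\mu}(q,t)$ and $c(\tau)=c^\nu_{\lambda,\mu}$. Both are invariant under adding a \emph{shift} $((a^N),(b^N),((a+b)^N))$. For partitions, both are unchanged by appending zeros.

We use two results of Knutson and Tao \cite{KT}. First, there is a rational polyhedral cone $\cH$ of \emph{hives}, with an integral linear boundary map $\partial\colon\cH\to\RR^{3N}$, such that $c(\tau)$ is the number of integer points of the polytope $\Delta(\tau)=\partial^{-1}(\tau)$. Second, every integer point of the \emph{Horn cone} $\cC=\partial\cH$ is a triple with $c(\tau)>0$. This is the saturation theorem.

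We count $\cC$ among its own faces. The smallest face is the plane spanned by the shifts.

\begin{dfn}
A sequence $\sigma_n$ of integer points of a face $F$ of $\cC$ is \emph{deep in $F$} if the distance from $\sigma_n$ to the relative boundary of $F$ tends to infinity. The distance to the empty set is taken to be infinite.
\end{dfn}

\subsection{Partition function of a quiver}
Let $Q$ be a finite quiver with no oriented cycles. Give each vertex $v$ a dimension $d_v\geq1$ and variables $x^v=(x^v_1,\dots,x^v_{d_v})$. A \emph{weight} $\zeta$ assigns an integer $\zeta_v$ to each vertex, and we set $\chi_\zeta=\prod_v(x^v_1\cdots x^v_{d_v})^{\zeta_v}$.

\begin{dfn}
The \emph{partition function} of $(Q,d)$ at the weight $\zeta$ is
\begin{equation}\label{eq:Z}
\cZ_{Q,d}(\zeta)=\CT\Big[\chi_\zeta\prod_vD_{d_v}(x^v)\prod_{v\to w}\Pi\big(x^v,(x^w)^{-1}\big)\Big].
\end{equation}
The constant term is the average over the tori $|x^v_i|=r_v$, where $r_v<r_w$ for every arrow $v\to w$.
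\end{dfn}

Expand each factor $\Pi$ into homogeneous components. A choice of degrees $n_a\geq0$ on the arrows can contribute only if it is a \emph{$\zeta$-flow}, meaning that inflow minus outflow equals $\zeta_v$ at every $v$. Since $Q$ is acyclic, there are finitely many $\zeta$-flows, and the only $0$-flow is zero. Therefore
\begin{equation}\label{eq:Z0}
\cZ_{Q,d}(0)=\prod_vK_{d_v}.
\end{equation}
If $Q$ has $k$ vertices, all of dimension $1$, the $q$-binomial theorem gives
\begin{equation}\label{eq:flows}
\cZ_{Q,d}(\zeta)=u^{-k}\sum_{\zeta\text{-flows}}\ \prod_a\frac{(t;q)_{n_a}}{(q;q)_{n_a}}.
\end{equation}

The group $G=\prod_v\GL(d_v)$ acts on $V=\bigoplus_{v\to w}\Hom(\CC^{d_v},\CC^{d_w})$, and we regard $\chi_\zeta$ as a one-dimensional representation of $G$. By Weyl's integration formula,
\begin{equation}\label{eq:classical}
\cZ_{Q,d}(\zeta)\big|_{q=t}=\dim\big(\CC[V]\otimes\chi_\zeta\big)^G.
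\end{equation}

\subsection{Relation to the structure constants}
Let $(T,d)$ be the quiver with a central vertex of dimension $N$ and three arms $N\to N-1\to\dots\to1$, as on the left of \eqref{eq:picture}. To $\tau=(\lambda,\mu,\nu)\in\ZZ^{3N}$ we attach a weight $\zeta(\tau)$, which is linear in $\tau$. At the centre it is $\lambda_N+\mu_N+\nu^*_N$. At the three vertices of dimension $n<N$ it is
\[
\lambda_n-\lambda_{n+1},\qquad\mu_n-\mu_{n+1},\qquad\nu^*_n-\nu^*_{n+1}.
\]
For a triple $\tau$, put $\Theta(\tau)=u^{-N}A(\lambda)A(\mu)B(\nu)$, where
\[
A(\lambda)=\prod_{i<j}\frac{(q^{\lambda_{ij}+1}t^{j-i-1})_\infty}{(q^{\lambda_{ij}}t^{j-i})_\infty},
\qquad
B(\nu)=\prod_{i<j}\frac{(q^{\nu_{ij}+1}t^{j-i})_\infty}{(q^{\nu_{ij}}t^{j-i+1})_\infty}.
\]
Every factor $(a)_\infty$ here has $|a|\leq\max(|q|,|t|)$. Hence, on a compact subset of $(-1,1)^2$, the number $\Theta(\tau)$ lies between two positive constants that do not depend on $\tau$.

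\begin{prop}\label{prop:star}
For every triple $\tau$ we have $\cZ_{T,d}(\zeta(\tau))=\Theta(\tau)f(\tau)$.
\end{prop}

\begin{proof}
Let $y$ be a set of $n$ variables and $\kappa$ a partition with at most $n$ parts. By \eqref{eq:cauchy}--\eqref{eq:K},
\[
\CT_y\big[\Pi(x,y^{-1})P_\kappa(y)D_n(y)\big]=K_n(\kappa)P_\kappa(x).
\]
Apply this along the first arm for $n=1,\dots,N-1$ in turn. After the monomial at the vertex of dimension $n$ is absorbed, the polynomial integrated there has index $\kappa=(\lambda_1-\lambda_{n+1},\dots,\lambda_n-\lambda_{n+1})$. The product of the resulting factors $K_n(\kappa)$ is $A(\lambda)$. So the arm, together with $(x_1\cdots x_N)^{\lambda_N}$, contributes $A(\lambda)P_\lambda(x)$ in the central variables $x$.

The other two arms contribute $A(\mu)P_\mu(x)$ and $A(\nu^*)P_{\nu^*}(x)=A(\nu)P_\nu(x^{-1})$. Now use \eqref{eq:product} and \eqref{eq:orth} at the centre. The product of $A(\nu)$ with the right side of \eqref{eq:orth} at $\kappa=\rho=\nu$ is $u^{-N}B(\nu)$.
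\end{proof}

At $q=t$ we have $\Theta=1$, and we recover the formula of \cite{DW1}:
\begin{equation}\label{eq:DW}
c(\tau)=\dim\big(\CC[V]\otimes\chi_{\zeta(\tau)}\big)^G.
\end{equation}

\section{Main Theorems}\label{sec:main}

\subsection{Limits along a face}
Let $F$ be a face of $\cC$, and fix an integer point $s\neq0$ in its relative interior. By King's theorem \cite{King}, the points of the irreducible variety
\[
\Proj\bigoplus_{L\geq0}\big(\CC[V]\otimes\chi_{L\zeta(s)}\big)^G
\]
correspond to the representations of $T$ of dimension $d$ that are direct sums of $\zeta(s)$-stable representations. Write the representation at a general point as
\begin{equation}\label{eq:y}
y=S_1^{\oplus m_1}\oplus\dots\oplus S_k^{\oplus m_k},
\end{equation}
with the $S_i$ stable and pairwise non-isomorphic.

\begin{dfn}
The \emph{local quiver} $(Q_F,m)$ has vertices $1,\dots,k$ of dimensions $m_1,\dots,m_k$. For $i\neq j$ it has $\dim\Ext^1(S_i,S_j)$ arrows from $i$ to $j$, and it has no loops. A vector $\delta\in\ZZ^{3N}$ defines the weight $\bar\delta_i=\zeta(\delta)\cdot\dim S_i$ on $Q_F$, where $\dim S_i$ is the dimension vector. We write $g_F$ for the dimension of the hive polytope $\Delta(s)$.
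\end{dfn}

\begin{thm}\label{thm:limit}
The quiver $Q_F$ has no oriented cycles. Let $\sigma_n$ be deep in $F$, and let $\delta\in\ZZ^{3N}$ be such that each $\tau_n=\sigma_n+\delta$ is a triple. Then
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac{\Theta(\tau_n)f(\tau_n)}{c(\sigma_n)}=u^{g_F}\,\cZ_{Q_F,m}(\bar\delta),
\end{equation}
locally uniformly for complex $|q|,|t|<1$. In particular,
\begin{equation}\label{eq:limit0}
\lim_{n\to\infty}\frac{\Theta(\sigma_n)f(\sigma_n)}{c(\sigma_n)}
=\left(\frac{(t)_\infty}{(q)_\infty}\right)^{g_F}\prod_{i=1}^k\prod_{j=1}^{m_i}\frac{(qt^{j-1})_\infty}{(t^j)_\infty}.
\end{equation}
\end{thm}

When all $m_i=1$, the right side of \eqref{eq:limit} is the sum over flows \eqref{eq:flows}, whose terms are positive for real $q,t$. We give two examples.

\begin{ex}\label{ex:interior}
Take $F=\cC$. The weights $\zeta(\tau)$ with $\tau\in\cC$ span the hyperplane orthogonal to $d$, and $d$ is indivisible. We may therefore choose $s$ so that $\zeta(s)$ is orthogonal to no dimension vector strictly between $0$ and $d$. Then $y$ is stable, so $Q_F$ is a single vertex of dimension $1$. Moreover $g_F=\binom{N-1}{2}$ and $\Theta(\sigma_n)\to u^{-N}$. Thus, deep inside the Horn cone,
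\[
f^\nu_{\lambda,\mu}(q,t)\sim\left(\frac{(t)_\infty}{(q)_\infty}\right)^{\binom N2}c^\nu_{\lambda,\mu}.
\]
For instance, $f^{(3L,2L,L)}_{(2L,L),(2L,L)}\sim u^3(L+1)$ as $L\to\infty$.
\end{ex}

\begin{ex}
Take the face $\nu=\lambda+\mu$. Here $g_F=0$, and there are $N$ stable summands, each of multiplicity $1$, with $\zeta(\tau)\cdot\dim S_i=\lambda_i+\mu_i-\nu_i$. The local quiver has one arrow $j\to i$ for each $i<j$, as on the right of \eqref{eq:picture}. For fixed $\gamma\in\ZZ^N$, as all the gaps $\lambda_i-\lambda_{i+1}$ and $\mu_i-\mu_{i+1}$ tend to infinity,
\[
f^{\lambda+\mu-\gamma}_{\lambda,\mu}(q,t)\longrightarrow\CT\Big[x^\gamma\prod_{i<j}\frac{(tx_j/x_i)_\infty}{(x_j/x_i)_\infty}\Big].
\]
This is a $(q,t)$-analogue of Kostant's partition function, in agreement with the plane wave limit of \cite{Rui,vD}.
\end{ex}

\subsection{Positivity}
The first result holds on the whole square of parameters.

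\begin{thm}\label{thm:saturation}
Let $\Omega\subset(-1,1)^2$ be compact. There are $R,\varepsilon>0$, depending only on $N$ and $\Omega$, with the following property. If an integer point $\tau$ of a face $F$ of $\cC$ is at distance at least $R$ from the relative boundary of $F$, then
\begin{equation}\label{eq:twosided}
\varepsilon\,c(\tau)\leq f(\tau)\leq\varepsilon^{-1}c(\tau)
\end{equation}
for all $(q,t)\in\Omega$. In particular, there is $L_0=L_0(N,\Omega)$ such that $f(L\tau)>0$ on $\Omega$ for every triple $\tau$ with $c(\tau)>0$ and every integer $L\geq L_0$.
\end{thm}

The next result involves no stretching.

\begin{dfn}
A point $(q,t)\in(-1,1)^2$ is \emph{$n$-positive} if $f(\tau)\geq0$ for every triple $\tau$ of signatures of length $n$, with strict inequality whenever $c(\tau)>0$.
\end{dfn}

\begin{thm}\label{thm:finite}
Consider the triples $\tau$ of signatures of length $N$ with $c(\tau)>0$.
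\begin{enumerate}[\upshape(a)]
\item If $(q,t)$ is $(N-1)$-positive, then $f(\tau)>0$ for all but finitely many of these triples, counted up to shifts.
\item If $(q_0,t_0)$ is $N$-positive, then there are $\varepsilon>0$ and a neighbourhood of $(q_0,t_0)$ on which \eqref{eq:twosided} holds for all of these triples.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:axes}
For each $N$ there is an open subset of $(-1,1)^2$, containing $\{0\}\times[0,1)$ and $[0,1)\times\{0\}$, on which $f(\tau)>0$ for every triple with $c(\tau)>0$. In particular, for $0<q<1$ this holds at $t=q^\theta$ for all $\theta\geq\theta_0(N,q)$.
\end{cor}

\begin{remark}
One cannot take $L_0=1$ on the whole square. Matveev \cite[Section 1.2]{Mat} observed that $f^{(3,2,1)}_{(2,1),(2,1)}$ is negative at some points of $(-1,1)^2$.
\end{remark}

\begin{remark}
One might try to prove the conjecture by showing that $f^\nu_{\lambda,\mu}/(h'_\lambda h'_\mu h_\nu)$ has non-negative Taylor coefficients in $q$ and $t$, as it does in the Pieri case. This fails for every $N\geq4$. In Example \ref{ex:interior}, shift the triple so that all parts are positive, and set $q=0$. The series, divided by $c^\nu_{\lambda,\mu}$, then converges locally uniformly to $(1-t)^{N(N-3)/2}$. Its coefficient of $t$ is therefore eventually negative.
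\end{remark}

\section{Limits along a face}\label{sec:limit}

To prove Theorem \ref{thm:limit} we expand the partition function as an infinite linear combination of classical multiplicities. We bound each multiplicity by a multiple of $c(\sigma_n)$, compute the limit of each ratio, and resum.

\subsection{Expansion in characters}
For an acyclic quiver $(Q,d)$ and a function $\Psi$ holomorphic near the torus $|x^v_i|=1$, define
\[
\langle\Psi\rangle_Q=\CT\Big[\Psi\,\prod_v\frac1{d_v!}\prod_{i\neq j}\big(1-x^v_i/x^v_j\big)\prod_{v\to w}\prod_{i,j}\frac{1}{1-x^v_i/x^w_j}\Big].
\]
The radii are ordered as in \eqref{eq:Z} and chosen close to $1$. This functional commutes with series that converge uniformly near the torus. For a finite-dimensional representation $U$ of $G$, Weyl's integration formula gives
\begin{equation}\label{eq:bracket}
\langle\ch U\rangle_Q=\dim\big(\CC[V]\otimes U\big)^G.
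\end{equation}

Let $\varphi(z)=(tz)_\infty/(qz)_\infty$, so that $\varphi(1)=u$. Let $\varphi[U]$ be the product of $\varphi(x^\omega)$ over the weights $\omega$ of $U$, with multiplicity. The weights of $V^*$ are the $x^v_i/x^w_j$ for $v\to w$. The weights of the Lie algebra $\mathfrak g$ of $G$ are the $x^v_i/x^v_j$, including $i=j$. Comparing with \eqref{eq:Z}, we obtain
\begin{equation}\label{eq:symbol}
\cZ_{Q,d}(\zeta)=\langle\chi_\zeta\,\cG_Q\rangle_Q,\qquad\cG_Q=\frac{\varphi[V^*]}{\varphi[\mathfrak g]}.
\end{equation}

In the rest of this section $G$ and $V$ refer to the quiver $T$. Expand
\begin{equation}\label{eq:gW}
\cG_T=\sum_Wa_W(q,t)\,\ch W
\end{equation}
over the irreducible representations $W$ of $G$, and write $|W|$ for the norm of the highest weight. By Weyl's character formula, $a_W$ is a Laurent coefficient of the product of $\cG_T$ with the Weyl denominator. Both $\varphi$ and $1/\varphi$ are holomorphic for $|z|<1/\max(|q|,|t|)$. So, on any compact subset of $|q|,|t|<1$, Cauchy's estimates give constants $C$ and $\varrho<1$ with
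\begin{equation}\label{eq:decay}
|a_W(q,t)|\leq C\varrho^{|W|}.
\end{equation}
In particular \eqref{eq:gW} converges uniformly near the torus. For $\tau\in\ZZ^{3N}$ set
\[
c_W(\tau)=\dim\big(\CC[V]\otimes\chi_{\zeta(\tau)}\otimes W\big)^G.
\]
By \eqref{eq:DW}, this is $c(\tau)$ when $W$ is trivial and $\tau$ is a triple. Proposition \ref{prop:star} and \eqref{eq:bracket}--\eqref{eq:gW} give, for every triple $\tau$,
\begin{equation}\label{eq:expansion}
\Theta(\tau)f(\tau)=\sum_Wa_W(q,t)\,c_W(\tau).
\end{equation}

\subsection{A uniform bound}
We use the following case of the sensitivity theorem of Cook, Gerards, Schrijver and Tardos \cite{CGST}, in which the objective function is zero. For an integer matrix $\mathsf A$ there is a constant $C_{\mathsf A}$ with this property: if the system $\mathsf Az\leq b'$ has an integer solution, then every integer solution of $\mathsf Az\leq b$ lies within distance $C_{\mathsf A}(1+\|b-b'\|)$ of an integer solution of $\mathsf Az\leq b'$.

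\begin{lemma}\label{lem:bound}
There are constants $C$ and $p$, depending only on $N$, such that
\[
c_W(\tau)\leq C(1+|W|)^p\,c(\tau)
\]
for every irreducible $W$ and every triple $\tau$ with $c(\tau)>0$.
\end{lemma}

\begin{proof}
By the Cauchy decomposition, $\CC[V]$ is a direct sum indexed by the choices of one partition for each arrow. For each choice, the invariants counted by $c_W(\tau)$ factor over the vertices. The factor at $v$ is the space of invariants in a tensor product of irreducible representations of $\GL(d_v)$. Its dimension is the number of tuples of integer hives glued along common sides.

Treat both the partitions and the hive entries as unknowns. Then $c_W(\tau)$ is the number of solutions $z\in\ZZ^p$ of a system $\mathsf Az\leq b(\tau,W)$. The matrix $\mathsf A$ depends only on $N$, and $b$ is linear in $\tau$ and the highest weight of $W$.

The system for the trivial representation has $c(\tau)>0$ solutions. By the sensitivity theorem, each solution for $W$ lies within distance $O(1+|W|)$ of one of them. A ball of that radius contains $O((1+|W|)^p)$ integer points.
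\end{proof}

Together with \eqref{eq:decay} and \eqref{eq:expansion}, this shows that on compact sets of parameters
\begin{equation}\label{eq:upper}
|\Theta(\tau)f(\tau)|\leq C'c(\tau)\qquad\text{whenever }c(\tau)>0.
\end{equation}

\subsection{The limit of one term}
Fix an irreducible representation $W$. For a subgroup $\Lambda$ of $\ZZ^{3N}\cap\spn F$, consider the $\Lambda$-graded ring and module
\[
R_\Lambda=\bigoplus_{\eta\in\Lambda}\big(\CC[V]\otimes\chi_{\zeta(\eta)}\big)^G,
\qquad
M_\Lambda=\bigoplus_{\eta\in\Lambda}\big(\CC[V]\otimes\chi_{\zeta(\eta)}\otimes W\big)^G.
\]
They are the invariants and the $W$-covariants of the reductive group $G$ in the domain $\CC[V]\otimes\CC[\Lambda]$. Hence $R_\Lambda$ is a finitely generated domain, and $M_\Lambda$ is a finitely generated torsion-free $R_\Lambda$-module.

\begin{lemma}\label{lem:rank}
If $\sigma_n\in\Lambda$ is deep in $F$, then $c_W(\sigma_n)/c(\sigma_n)$ converges to the rank of $M_\Lambda$ over $R_\Lambda$.
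\end{lemma}

\begin{proof}
Let $r$ be the rank. Choose $r$ linearly independent homogeneous elements, of degrees $\eta_1,\dots,\eta_r$, and let $M'$ be the free module they generate. The quotient $M_\Lambda/M'$ is a finitely generated graded torsion module. It is therefore annihilated by a non-zero homogeneous element $h$, say of degree $\eta_0$. Multiplication by $h$ embeds $M_\Lambda$ in $M'$. Comparing dimensions and using \eqref{eq:DW}, we find for large $n$ that
\[
\sum_{i=1}^rc(\sigma_n-\eta_i)\leq c_W(\sigma_n)\leq\sum_{i=1}^rc(\sigma_n+\eta_0-\eta_i).
\]
By Lemma \ref{lem:hives}, every summand divided by $c(\sigma_n)$ tends to $1$.
\end{proof}

Taking $\Lambda=\ZZ^{3N}\cap\spn F$ shows that the limit is the same for all sequences deep in $F$. Call it $r_W$. Since $\sigma_n=ns$ is one such sequence, $r_W$ is also the rank for $\Lambda=\ZZ s$.

By saturation, $R_{\ZZ s}$ has a non-zero element $\psi$ of degree $s$. Let $X\subset V$ be the affine open set $\{\psi\neq0\}$. Inverting $\psi$ and passing to degree zero preserves the rank, so
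\begin{equation}\label{eq:rW}
r_W=\text{the rank of }\big(\CC[X]\otimes W\big)^G\text{ over }\CC[X]^G.
\end{equation}
The quotient $X/\!/G$ is dense and open in the projective variety of Section \ref{sec:main}. That variety has Hilbert function $L\mapsto c(Ls)$, which grows like $L^{g_F}$ by Lemma \ref{lem:hives}. Thus $\dim X/\!/G=g_F$.

\subsection{The slice}
The representation $y$ of \eqref{eq:y} is a point of $X$ with closed orbit, lying over a general point of $X/\!/G$. Let $H$ be its stabiliser and $E=V/\mathfrak g\cdot y$ the normal space to its orbit. As for any direct sum of stable representations \cite{King,LP},
\[
H=\prod_{i=1}^k\GL(m_i),\qquad
E=\Ext^1(y,y)=\bigoplus_{i,j}\Ext^1(S_i,S_j)\otimes\Hom(\CC^{m_i},\CC^{m_j}).
\]
Write $E=E^H\oplus E'$ as a representation of $H$.

\begin{lemma}\label{lem:slice}
The quiver $Q_F$ is acyclic, $E'$ is its space of representations of dimension $m$, and $\dim E^H=g_F$. Moreover,
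\[
r_W=\dim\big(\CC[E']\otimes W\big)^H.
\]
\end{lemma}

\begin{proof}
By Luna's slice theorem \cite{Luna}, the quotient maps $X\to X/\!/G$ and $G\times_HE\to E/\!/H$ become isomorphic over a common \'etale neighbourhood of the images of $y$ and $0$.

The variety $X/\!/G$ has a finite stratification by the conjugacy class of the stabiliser of the closed orbit, and $y$ lies over the open stratum. Hence every closed $H$-orbit near $0$ in $E$ is a fixed point. By scaling, the same holds for all closed orbits in $E$. This means that $\CC[E']^H=\CC$. Consequently $E/\!/H=E^H$, and so $\dim E^H=g_F$.

Suppose that $\Ext^1(S_i,S_i)\neq0$ for some $i$ with $m_i>1$. Then $E'$ contains a copy of $\mathfrak{sl}_{m_i}$, on which the trace of the square is a non-constant invariant. This is impossible, so $E'$ is the sum of the terms with $i\neq j$. These form the space of representations of $(Q_F,m)$. Similarly, the trace along an oriented cycle of $Q_F$ would be a non-constant invariant, so there is no such cycle.

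Finally, taking covariants commutes with \'etale base change on the quotient. By \eqref{eq:rW}, $r_W$ is therefore the rank of
\[
\big(\CC[E]\otimes W\big)^H=\CC[E^H]\otimes\big(\CC[E']\otimes W\big)^H
\]
over $\CC[E]^H=\CC[E^H]$.
\end{proof}

\subsection{Final equation}
Put $\chi=\chi_{\zeta(\delta)}$. Its restriction to $H$ is $\chi_{\bar\delta}$, and $c_W(\tau_n)=c_{\chi\otimes W}(\sigma_n)$. Divide \eqref{eq:expansion} at $\tau=\tau_n$ by $c(\sigma_n)$. By \eqref{eq:decay} and Lemma \ref{lem:bound}, the resulting series is dominated, locally uniformly in $(q,t)$, by a convergent series that does not depend on $n$. We may therefore pass to the limit term by term. Lemmas \ref{lem:rank} and \ref{lem:slice} give
\[
\lim_{n\to\infty}\frac{\Theta(\tau_n)f(\tau_n)}{c(\sigma_n)}
=\sum_Wa_W\dim\big(\CC[E']\otimes\chi\otimes W\big)^H
=\big\langle\chi_{\bar\delta}\;\cG_T|_H\big\rangle_{Q_F}.
\]
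For the second equality, conjugate a maximal torus of $H$ into that of $G$, restrict \eqref{eq:gW} to it, and apply \eqref{eq:bracket} to $Q_F$.

It remains to identify $\cG_T|_H$. Let $\mathfrak h$ be the Lie algebra of $H$. As representations of $H$ we have $V\cong\mathfrak g/\mathfrak h\oplus E^H\oplus E'$, and $\mathfrak g/\mathfrak h$ is self-dual. Its contribution cancels between the numerator and the denominator in \eqref{eq:symbol}, leaving
\[
\cG_T|_H=\varphi(1)^{\dim E^H}\,\frac{\varphi[(E')^*]}{\varphi[\mathfrak h]}=u^{g_F}\,\cG_{Q_F}.
\]
By \eqref{eq:symbol} for $Q_F$, the limit equals $u^{g_F}\cZ_{Q_F,m}(\bar\delta)$. This proves \eqref{eq:limit}, and \eqref{eq:limit0} follows from \eqref{eq:Z0}.\qed

\section{Positivity}\label{sec:positivity}

Recall that $\Theta(\tau)$ lies between two positive constants on compact subsets of $(-1,1)^2$. The upper bound in \eqref{eq:twosided} thus follows from \eqref{eq:upper}. For the lower bound it is enough to bound $\Theta(\tau)f(\tau)/c(\tau)$ from below.

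\subsection{Deep triples}
We prove Theorem \ref{thm:saturation}. The right side of \eqref{eq:limit0} is positive and continuous on $\Omega$, and $\cC$ has finitely many faces. So it is at least $2\varepsilon'$, for some $\varepsilon'>0$ independent of the face and of $(q,t)\in\Omega$.

Suppose that no $R$ guarantees $\Theta f/c\geq\varepsilon'$ on $\Omega$. Then some face contains a deep sequence along which this inequality fails, each time at some point of $\Omega$. This contradicts the uniform convergence in \eqref{eq:limit0}.

Now let $c(\tau)>0$, and let $F$ be the face containing $\tau$ in its relative interior. Each facet of $F$ is cut out by an integral linear form, and this form is at least $1$ at $\tau$. Hence the distance from $L\tau$ to the relative boundary of $F$ is at least $aL$, where $a>0$ depends only on $N$. Any $L_0\geq R/a$ has the required property.\qed

\subsection{Positivity for quivers}
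An $n$-positive point is also $n'$-positive for $n'\leq n$, because a triple can be shifted to a triple of partitions and then padded with zeros.

\begin{lemma}\label{lem:quiverpos}
Let $(q,t)$ be $n$-positive, and let $(Q,d)$ be acyclic with all $d_v\leq n$. If the dimension in \eqref{eq:classical} is non-zero, then $\cZ_{Q,d}(\zeta)>0$.
\end{lemma}

\begin{proof}
Expand each factor $\Pi$ in \eqref{eq:Z} by \eqref{eq:cauchy}. Only finitely many terms contribute. In each of them, the variables $x^v$ appear through $D_{d_v}$ and a product of Macdonald polynomials indexed by signatures. By \eqref{eq:orth} and \eqref{eq:K}, the constant term in $x^v$ is $K_{d_v}$ times the coefficient of $P_0$ in that product.

Thus $\cZ_{Q,d}(\zeta)$ is a finite sum of products of structure constants in at most $n$ variables, with positive coefficients. Every term is non-negative. By assumption, some term is non-zero in the Schur case. All the triples occurring in that term have $c>0$, so the term is positive at $(q,t)$.
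\end{proof}

\begin{lemma}\label{lem:dimension}
For every face $F$ we have $m_i\leq N$ for all $i$. If $F$ is not the smallest face, then $m_i\leq N-1$ for all $i$.
\end{lemma}

\begin{proof}
The first claim follows from $m_i\dim S_i\leq d$. Suppose that $m_i=N$. Then $S_i$ is the simple representation at the centre, and the other summands are supported on the arms. Stability implies $\zeta(s)\cdot\dim S_j=0$ for all $j$. For $j=i$ this says that $\zeta(s)$ vanishes at the centre. On the arms $\zeta(s)$ is non-negative, so it vanishes on the support of every other $S_j$. These supports cover the arms. Therefore $\zeta(s)=0$, which means that $s$ is a shift and $F$ is the smallest face.
\end{proof}

\subsection{Arbitrary sequences of triples}

\begin{lemma}\label{lem:subsequence}
Every sequence of triples $\tau_n$ with $c(\tau_n)>0$ has a subsequence of the form $\tau_n=\sigma_n+\delta$, where $\sigma_n$ is deep in some face $F$ and $\delta$ is a fixed integer point of $\cC$. Along this subsequence
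\begin{equation}\label{eq:ratio}
\lim_{n\to\infty}\frac{\Theta(\tau_n)f(\tau_n)}{c(\tau_n)}=\frac{u^{g_F}}{z}\,\cZ_{Q_F,m}(\bar\delta)
\end{equation}
locally uniformly in $(q,t)$, where $z=\cZ_{Q_F,m}(\bar\delta)|_{q=t}$ is a positive integer.
\end{lemma}

\begin{proof}
By Gordan's lemma, the semigroup of integer points of $\cC$ has finitely many generators $e_1,\dots,e_l$. Write $\tau_n=\sum_jk_{n,j}e_j$ with integers $k_{n,j}\geq0$. Pass to a subsequence on which each $k_{n,j}$ is either constant or tends to infinity. Let $J$ be the set of indices of the second kind, and put
\[
\sigma_n=\sum_{j\in J}k_{n,j}e_j,\qquad\delta=\tau_n-\sigma_n.
\]
Let $F$ be the face containing $e=\sum_{j\in J}e_j$ in its relative interior. Then $e_j\in F$ for all $j\in J$. If $J$ is empty, $F$ is the smallest face and $\sigma_n=0$ is deep in it. Otherwise $\sigma_n\in(\min_{j\in J}k_{n,j})\,e+F$, so $\sigma_n$ is again deep in $F$.

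Theorem \ref{thm:limit} at $q=t$ gives $c(\tau_n)/c(\sigma_n)\to z$. Adding a fixed integer hive with boundary $\delta$ shows that $c(\tau_n)\geq c(\sigma_n)$, so $z\geq1$. Now \eqref{eq:ratio} follows from \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
(a) Suppose there are infinitely many exceptions $\tau_n$, no two of which differ by a shift. Apply Lemma \ref{lem:subsequence}. The $\sigma_n$ are not all shifts, so $F$ is not the smallest face. By Lemma \ref{lem:dimension}, all $m_i\leq N-1$. By Lemma \ref{lem:quiverpos}, the limit \eqref{eq:ratio} is positive. This contradicts $f(\tau_n)\leq0$.

(b) If the claim fails, there are triples $\tau_n$ and points $(q_n,t_n)\to(q_0,t_0)$ such that $\Theta(\tau_n)f(\tau_n)/c(\tau_n)<1/n$ at $(q_n,t_n)$. Apply Lemma \ref{lem:subsequence}. Since the convergence is locally uniform, the limit \eqref{eq:ratio} is at most $0$ at $(q_0,t_0)$. But all $m_i\leq N$, so it is positive there by Lemma \ref{lem:quiverpos}.
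\end{proof}

\subsection{The two axes}
By Theorem \ref{thm:finite}(b), Corollary \ref{cor:axes} follows once we know that every point of the two axes is $N$-positive. This is clear at the origin, where $f=c$.

Let $q=0$ and $0<t<1$. By \cite[Theorem 4.9]{Ram} or \cite[Theorem 1.3]{Sch}, $f(\tau)$ is a positive factor times a finite sum of terms $t^a(1-t)^b$, and the indexing set does not depend on $t$. Thus $f(\tau)$ is either positive on $(0,1)$ or identically zero. The second case is excluded when $c(\tau)>0$, because $c(\tau)$ is the value at $t=0$.

For the other axis, Macdonald's duality \cite[VI.5, VI.7]{Mac} gives, for partitions,
\[
f^\nu_{\lambda,\mu}(q,t)=\frac{b_\nu}{b_\lambda b_\mu}\,f^{\nu'}_{\lambda',\mu'}(t,q),
\qquad c^\nu_{\lambda,\mu}=c^{\nu'}_{\lambda',\mu'}.
\]
The previous paragraph applies in any number of variables, so the points $(q,0)$ with $0<q<1$ are $N$-positive as well.\qed

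\appendix

\section{Counting hives deep in a face}\label{app:hives}

\begin{lemma}\label{lem:hives}
If $\sigma_n$ is deep in $F$ and $\eta\in\ZZ^{3N}\cap\spn F$, then $c(\sigma_n+\eta)/c(\sigma_n)\to1$. Moreover, $c(Ls)/L^{g_F}$ has a positive limit as $L\to\infty$.
\end{lemma}

\begin{proof}
Let $\cH_F=\partial^{-1}(F)$ and $Y=\spn(\cH_F)\cap\ker\partial$. For $\sigma\in F$, the polytope $\Delta(\sigma)$ is non-empty and lies in a translate of the rational subspace $Y$. The map $\partial$ sends the relative interior of $\cH_F$ onto that of $F$. Hence $\Delta(s)$ has full dimension in its translate, and $\dim Y=g_F$. If $g_F=0$, then $c=1$ at all integer points of $F$ and we are done.

Otherwise, measure volumes in translates of $Y$, normalised so that the integer lattice of $Y$ has covolume $1$. Since $\cH_F$ is a convex cone,
\begin{equation}\label{eq:superadd}
\Delta(\sigma)+\Delta(\sigma')\subset\Delta(\sigma+\sigma'),\qquad\Delta(a\sigma)=a\Delta(\sigma)
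\end{equation}
for $\sigma,\sigma'\in F$ and $a>0$.

As $\sigma_n$ is deep, $\sigma_n-a_ns\in F$ for some $a_n\to\infty$. By \eqref{eq:superadd}, $\Delta(\sigma_n)$ contains a translate of $a_n\Delta(s)$, and hence a ball of radius $\rho_n\to\infty$. By saturation its affine span contains an integer point, so the integer points of this span form a translate of the lattice of $Y$. Attach a fundamental cell of that lattice to each integer point of $\Delta(\sigma_n)$. The union of these cells lies between the dilates of $\Delta(\sigma_n)$ about the centre of the ball by the factors $1\pm O(1/\rho_n)$. Therefore
\[
c(\sigma_n)\sim\vol\Delta(\sigma_n).
\]
Taking $\sigma_n=ns$ proves the second claim.

The same estimate applies to $\sigma_n+\eta$, which is deep in $F$ after finitely many terms are dropped. Fix $0<\epsilon<1$. For large $n$, both $\epsilon\sigma_n+\eta$ and $\epsilon\sigma_n-\eta$ lie in $F$. Then \eqref{eq:superadd} gives
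\[
(1-\epsilon)^{g_F}\vol\Delta(\sigma_n)\leq\vol\Delta(\sigma_n+\eta)\leq(1+\epsilon)^{g_F}\vol\Delta(\sigma_n).
\]
Letting $\epsilon\to0$ proves the first claim.
\end{proof}

\end{document}
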